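\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\HG}{\mathrm{HG}}
\newcommand{\BoS}{\mathrm{BoS}}
\newcommand{\req}{\mathrm{req}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tr}{tr}

\title{Sharp limits on the gain from joint modelling in stepped wedge designs with multivariate continuous outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stepped wedge cluster randomized trials often have several endpoints, which may be modelled jointly or separately. Assuming equal cluster-period sizes and common intracluster correlation coefficients (ICCs) across endpoints, Davis-Plourde, Taljaard and Li proved that the joint model is at least as efficient. In this article, we determine the exact range of the efficiency gain for arbitrary designs, cluster-period sizes and ICCs. In the standard design with $T$ periods, the proportional reduction in variance is at most the product of $(T-1)/(2T)$, the cluster-mean correlation, and a squared multiple correlation between endpoints. This bound is sharp with two endpoints, and the supremum of the relative efficiency is $2T/(T+1)$. Over all complete stepped wedge designs whose cluster-period sizes differ by a factor of at most $\kappa$, the supremum is $1+\kappa(T-2)/2$. For co-primary endpoints, we show that the joint model can have lower power despite its smaller variance. We find the exact limiting region of powers of the two analyses, a necessary and sufficient condition for uniform superiority under common ICCs, and the leading term of the largest possible saving in clusters. The variance bounds are illustrated with a trial of shared decision-making in home care.
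\end{abstract}

\section{Introduction}\label{s:intro}

In a stepped wedge cluster randomized trial (SW-CRT), clusters begin under control and move to the intervention at randomly assigned times. The intervention effect can then be estimated both from changes within clusters and from differences between clusters. The linear mixed model (LMM) of Hooper et al.~\cite{hooper} and Girling and Hemming~\cite{girling} combines these comparisons, with weights that depend on the within-period and between-period intracluster correlation coefficients (ICCs).

With several continuous endpoints, investigators can fit one LMM per endpoint or a single multivariate linear mixed model (MLMM). Planning for the MLMM requires between-endpoint ICCs, which are seldom known well. It is therefore useful to know in advance how much joint modelling can gain, and whether that gain carries over to the test on which the trial is powered.

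For parallel-arm trials, Yang et al.~\cite{yang} showed that the two analyses have the same variance under equal cluster sizes. Using an approximation, they also found that the MLMM can offset part of the loss from unequal sizes. For SW-CRTs, Davis-Plourde, Taljaard and Li~\cite[Theorems 1 and 3]{dtl} proved that the MLMM variance does not exceed the LMM variance, and gave a sufficient condition for equality. Their theorems assume a complete design, equal cluster-period sizes and common ICCs across endpoints. Wang et al.~\cite{wang} built on this model to design cost-effectiveness trials. The direction of the inequality is in fact a general consequence of the Gauss--Markov theorem, as in seemingly unrelated regressions~\cite{zellner,baltagi}, so the substantive question is the size of the gain. In multivariate meta-analysis this quantity is known as borrowing of strength~\cite{jackson,copas}. We know of no sharp bound on it for SW-CRTs, and of no formal comparison of the power of the two analyses for co-primary endpoints in these designs.

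In this article, we answer both questions. As in~\cite{dtl}, we work at the design stage and treat the variance components as known. Section~\ref{s:model} describes the models. In Section~\ref{s:design}, we obtain the exact range of the MLMM variance for any design, derive sharp constants for equal and unequal cluster-period sizes, and compare power and sample size. One part of the power comparison, Theorem~\ref{t:power}(a), rests on a Gaussian inequality recently established by Fogarty~\cite{fogarty}. Section~\ref{s:app} revisits the home care trial that motivated~\cite{dtl}, and Section~\ref{s:disc} discusses limitations. All proofs are in the Appendices.

\section{Joint and Separate Models for Multivariate Outcomes in SW-CRTs}\label{s:model}

Consider a cross-sectional trial with $I$ clusters, $T$ periods and $L\ge2$ endpoints. For subject $k\le N_{ij}$ in cluster $i$ and period $j$, the MLMM of~\cite{dtl} is
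\begin{equation}\label{e:mlmm}
\mathbf Y_{ijk}=\boldsymbol\beta_j+X_{ij}\boldsymbol\delta+\mathbf b_i+\mathbf s_{ij}+\boldsymbol\epsilon_{ijk}.
\end{equation}
Here $X_{ij}$ indicates the intervention, $\boldsymbol\beta_j$ contains the period effects, and $\boldsymbol\delta=(\delta_1,\dots,\delta_L)^\top$. The last three terms are independent centered normal vectors with positive definite covariance matrices $\Sigma_b$, $\Sigma_s$ and $\Sigma_\epsilon$. Some cluster-periods may be unobserved; the design is \emph{complete} if all are observed. We write $\I$ for an identity matrix, $\J$ for a matrix of ones, and $\preceq$ for the positive semidefinite order.

Deviations from the cluster-period means have mean zero and are independent of those means, so generalized least squares (GLS) uses only the means. Let $Y_l$ be the vector of observed means for endpoint $l$. Let $Z$ have as its columns the period indicators followed by the vector $x=(X_{ij})$, and assume that $Z$ has full column rank. Then
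\begin{equation}\label{e:general}
\mathbb E(Y_l)=Z(\beta_{1l},\dots,\beta_{Tl},\delta_l)^\top,\qquad
\cov(Y_l,Y_{l'})=\sum_{r}(\Sigma_r)_{ll'}K_r .
\end{equation}
The index $r$ runs over the $m=3$ components $b,s,\epsilon$. An entry of $K_b$ is one if the two means belong to the same cluster and zero otherwise, while $K_s=\I$ and $K_\epsilon=\operatorname{diag}(1/N_{ij})$. Our general results hold for any $m$ positive semidefinite matrices $K_r$ with positive definite sum.

The estimator $w^\top Y_l$ is unbiased for $\delta_l$ exactly when $w$ lies in $\cW=\{w:Z^\top w=(0,\dots,0,1)^\top\}$. For $K\succeq0$ and an affine subspace $\cA\subseteq\cW$, define
\[
v_{\cA}(K)=\min_{w\in\cA}w^\top Kw,\qquad v(K)=v_{\cW}(K).
\]
Thus $v(K)$ is the usual single-outcome variance when the means have covariance $K$. A vector $w\in\cW$ attains $v(K)$ if and only if $Kw$ lies in the column space $\col(Z)$.

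Let $\Omega$ be the covariance matrix of the GLS estimator of $\boldsymbol\delta$ under the MLMM. Let $\Omega^{\HG}$ be that of the $L$ separate Hooper--Girling estimators. Their diagonal entries are $\var(\hat\delta_l)$ and $\var^{\HG}(\hat\delta_l)$. For a given endpoint $l$, put $\theta_r=(\Sigma_r)_{ll}$, so that $\var^{\HG}(\hat\delta_l)=v(\sum_r\theta_rK_r)$, and let $w_l$ be the minimizing vector. Finally, define
\[
\BoS_l=1-\frac{\var(\hat\delta_l)}{\var^{\HG}(\hat\delta_l)},\qquad
R_r^2=1-\frac{1}{(\Sigma_r)_{ll}(\Sigma_r^{-1})_{ll}}.
\]
These are the borrowing of strength and the squared multiple correlation of endpoint $l$ with the other endpoints in component $r$.

\section{Design Considerations: Efficiency and Power under Joint Modelling}\label{s:design}

\subsection{Range of the Variance under General Designs}

An investigator usually has values for the endpoint-specific components $\theta_r$, but only upper limits $q_r$ for the $R_r^2$. The choice $q_r=1$ expresses no knowledge. The following theorem determines what this information implies (proof in Appendix~\ref{a:range}).

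\begin{theorem}\label{t:range}
Under model~\eqref{e:general}, fix an endpoint $l$, suppose that $R_r^2\le q_r\le1$ for each $r$, and let $K_0=\sum_r(1-q_r)\theta_rK_r$.
\begin{enumerate}
\item[(a)] The MLMM variance satisfies
\begin{equation}\label{e:range}
v(K_0)+\sum_rq_r\theta_r\,v(K_r)\ \le\ \var(\hat\delta_l)\ \le\ \var^{\HG}(\hat\delta_l).
\end{equation}
Equality holds on the right if and only if $\sum_r(\Sigma_r)_{l'l}K_rw_l\in\col(Z)$ for every $l'$.
\item[(b)] Hold $\theta_r$ and $q_r$ fixed, and let the $\Sigma_r$ range over all positive definite matrices compatible with them. The values of $\var(\hat\delta_l)$ form an interval with maximum $\var^{\HG}(\hat\delta_l)$ and infimum
\begin{equation}\label{e:inf}
\inf_{\cA\subseteq\cW,\ \dim\cA\le L-1}\Big\{v_{\cA}(K_0)+\sum_rq_r\theta_r\,v_{\cA}(K_r)\Big\}.
\end{equation}
If $L\ge m+1$, this infimum equals the left side of~\eqref{e:range}, whatever the design.
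\end{enumerate}
\end{theorem}

Theorem~\ref{t:range} explains where the gain comes from. A separate analysis must apply one vector of weights to all sources of variation. Joint modelling can, at best, give the explained part of each source its own optimal weights. The lower bound in~\eqref{e:range} needs only single-outcome variance calculations.

For model~\eqref{e:mlmm}, define the design constant
\[
G=\sup_{\theta_r>0}\frac{v(\sum_r\theta_rK_r)}{\sum_r\theta_r\,v(K_r)}.
\]
If every $R_r^2\le q$, then~\eqref{e:range} with all $q_r=q$ gives $\BoS_l\le q(1-1/G)$. In particular, the relative efficiency $\var^{\HG}(\hat\delta_l)/\var(\hat\delta_l)$ is at most $G$. By part (b), both bounds are sharp for every design when $L\ge4$.

\subsection{Equal Cluster-Period Sizes}\label{s:equal}

Suppose that the design is complete and $N_{ij}=N$. With $U=\sum_{i,j}X_{ij}$, $V=\sum_i(\sum_jX_{ij})^2$ and $W=\sum_j(\sum_iX_{ij})^2$, let
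\[
a=\frac{ITU-TW+U^2-IV}{IT},\qquad b=\frac{IV-U^2}{IT}.
\]
These constants measure the within-cluster and between-cluster variation in treatment after adjusting for period~\cite{girling}. We call the design \emph{balanced} if, in addition, $a,b>0$. The \emph{standard} design has $T\ge3$ and equal numbers of clusters starting the intervention in periods $2,\dots,T$. For a balanced design, Davis-Plourde et al.~\cite{dtl} showed that
\begin{equation}\label{e:omega}
\Omega=(aA^{-1}+bB^{-1})^{-1},\qquad A=\Sigma_s+\Sigma_\epsilon/N,\qquad B=A+T\Sigma_b .
\end{equation}
Every pair $0\prec A\prec B$ arises from valid variance components. If $\rho_0^l$ and $\rho_1^l$ are the within-period and between-period ICCs of endpoint $l$, its cluster-mean correlation~\cite{girling} is
\[
C_l=1-\frac{A_{ll}}{B_{ll}}=\frac{TN\rho_1^l}{1+(N-1)\rho_0^l+(T-1)N\rho_1^l}.
\]
The bound on the gain now factors into three terms (proof in Appendix~\ref{a:equal}).

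\begin{theorem}\label{t:equal}
In a balanced design with arbitrary ICCs, if $\max_rR_r^2\le q\le1$, then
\begin{equation}\label{e:product}
0\ \le\ \BoS_l\ \le\ q\times\frac{b}{a+b}\times C_l .
\end{equation}
For every $L\ge2$ and all fixed $q$ and $\theta_r$, each nonnegative value below this bound occurs. The gain is zero if and only if $A_{l'l}B_{ll}=B_{l'l}A_{ll}$ for every $l'$. In the standard design, $b/(a+b)=(T-1)/(2T)$ and
\[
1\ \le\ \frac{\var^{\HG}(\hat\delta_l)}{\var(\hat\delta_l)}\ <\ \frac{2T}{T+1}.
\]
The last constant cannot be lowered for any $L\ge2$, even under common ICCs.
\end{theorem}

Hence no collection of additional endpoints can halve the variance in a standard design. An appreciable gain requires both strongly correlated endpoints and a large cluster-mean correlation. Under common ICCs, the equality criterion reduces to the condition of~\cite[Theorem 1]{dtl}, which is therefore necessary as well as sufficient.

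\subsection{Unequal Cluster-Period Sizes}

Unequal sizes give joint modelling a second source of gain, because $K_s$ and $K_\epsilon$ then favor different weights. This additional gain also has sharp limits (proof in Appendix~\ref{a:unequal}).

\begin{theorem}\label{t:unequal}
Consider a complete cross-sectional SW-CRT with $T\ge3$ and at least two distinct sequences. Suppose that all clusters are under control in period $1$ and under intervention in period $T$, and let $\kappa=\max N_{ij}/\min N_{ij}$.
\begin{enumerate}
\item[(a)] For any allocation to sequences and any pattern of sizes,
\[
G\le1+\frac{\kappa(T-2)}{2}.
\]
Equality holds if each cluster starts the intervention in period $2$ or period $T$, and has size $N$ in periods $1$ and $T$ and size $\kappa N$ in the other periods.
\item[(b)] Suppose that $N_{ij}=N_i$, with mean $\bar N$, and that every sequence has the same empirical distribution of sizes. Then
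\[
G=\frac{a+b}{a}\,\sup_{y>0}\frac{\bar N/(\bar N+y)}{I^{-1}\sum_iN_i/(N_i+y)}
\ \le\ \frac{a+b}{a}\cdot\frac{(1+\sqrt\kappa)^2}{4\sqrt\kappa}.
\]
Equality holds if the sizes take the two values $N$ and $\kappa N$ and $\bar N=\sqrt\kappa N$.
\end{enumerate}
\end{theorem}

Part (b) applies when randomization is stratified by size. In that case, a fourfold range of cluster sizes raises the ceiling of Theorem~\ref{t:equal} by a factor of at most $9/8$.

\subsection{Power and Sample Size for Co-Primary Endpoints}\label{s:power}

The intersection-union test (IU-test) rejects when all $L$ Wald statistics exceed a critical value $c>0$. Using the noncentral multivariate $t$-distribution with $\nu$ degrees of freedom, its design-stage power is
\begin{equation}\label{e:power}
\psi=\Pr\big(\delta_l+\xi_l\ge c\,\sigma_lS\ \text{ for all }l\big),\qquad \xi\sim\mathcal N(0,\Omega),\quad\sigma_l^2=\Omega_{ll}.
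\end{equation}
Here $\nu$ is a positive integer and $S=(\chi^2_\nu/\nu)^{1/2}$ is independent of $\xi$. We also allow $\nu=\infty$, meaning $S=1$. Define $\psi^{\HG}$ in the same way from $\Omega^{\HG}$, with the same $c$ and $\nu$.

Joint modelling changes the correlations between the statistics as well as their variances. A variance inequality therefore does not settle which test is more powerful. The next theorem shows that the ordering can reverse, and identifies where (proof in Appendix~\ref{a:power}).

\begin{theorem}\label{t:power}
\textup{(a)} Under model~\eqref{e:general}, $\psi^{\HG}\le\max(\psi,1/2)$, with strict inequality if $\Omega^{\HG}\ne\Omega$.

\textup{(b)} Fix any balanced design, $c>0$ and $\nu=\infty$. As $L$, the variance components and the effects $\delta_l>0$ vary, the closure of the set of attainable pairs $(\psi^{\HG},\psi)$ is exactly
\[
\{(p',p)\in[0,1]^2:\ p'\le\max(p,1/2)\}.
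\]
This remains true under common positive ICCs and equal effects.
\end{theorem}

Part (a) is an application of Fogarty's inequality~\cite{fogarty}: a closed convex set with probability at least $1/2$ under a centered normal law cannot lose probability when the covariance matrix decreases in the order $\preceq$. Part (b) shows that the structure of an SW-CRT imposes no further restriction. With enough endpoints, for example, separate models can have power near $49\%$ while the MLMM has power near $1\%$.

We next compare sample sizes. Fix a balanced design, $\nu=\infty$ and a target power $p\in[1/2,1)$, and let $z=\Phi^{-1}(p)$, where $\Phi$ is the standard normal distribution function. With $N$, $T$ and the allocation proportions fixed, both covariance matrices are proportional to $1/I$. Treating $I$ as continuous, let $I_{\req}$ and $I^{\HG}_{\req}$ be the numbers of clusters at which the two analyses reach power $p$ (proof in Appendix~\ref{a:size}).

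\begin{theorem}\label{t:size}
For all variance components and all effects $\delta_l>0$, we have $I_{\req}\le I^{\HG}_{\req}$. Taking the supremum over these parameters, as $L\to\infty$,
\[
\sup\left(\frac{I^{\HG}_{\req}}{I_{\req}}\right)^{1/2}=\frac{1}{c+z}\left(\frac{b\log L}{2a}\right)^{1/2}+O(1).
\]
\end{theorem}

Thus joint modelling never increases the required number of clusters at conventional levels of power. The ceiling of Theorem~\ref{t:equal}, however, does not extend to co-primary sample size. The possible saving is unbounded, although it grows only logarithmically in $L$.

\subsection{Power under Common ICC Values}

Under common ICCs, scale each endpoint to have unit total variance. In the notation of~\cite{dtl}, we then have $NA=(\lambda_2-\tau_2)\I+\tau_2\J$ and $NB=(\lambda_3-\tau_3)\I+\tau_3\J$, where
\begin{align*}
\lambda_2&=1+(N-1)\rho_0-N\rho_1, & \lambda_3&=\lambda_2+TN\rho_1,\\
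\tau_2&=\rho_2+(N-1)\rho_{00}-N\rho_{11}, & \tau_3&=\tau_2+TN\rho_{11}.
\end{align*}
Here $\rho_{00}$, $\rho_{11}$ and $\rho_2$ are the within-period, between-period and intra-subject ICCs between endpoints. The two analyses coincide when $\tau_2\lambda_3=\tau_3\lambda_2$. In all other cases, there is an exact criterion for the MLMM to be superior at every effect size (proof in Appendix~\ref{a:common}).

\begin{theorem}\label{t:common}
Consider a balanced design with common ICCs and $\tau_2\lambda_3\ne\tau_3\lambda_2$, and fix $c$ and $\nu$. Then $\psi\ge\psi^{\HG}$ for all $\delta_1,\dots,\delta_L>0$ if and only if
\begin{equation}\label{e:criterion}
\{\lambda_2+(L-1)\tau_2\}\{\lambda_3+(L-1)\tau_3\}\ \ge\ (L-1)^2(\lambda_2-\tau_2)(\lambda_3-\tau_3).
\end{equation}
\end{theorem}

With two endpoints, \eqref{e:criterion} holds whenever $0\le\rho_{11}\le\rho_{00}\le\rho_2$. With three or more, it fails when the between-endpoint ICCs are sufficiently small. A reversal of power is therefore possible with only three positively correlated endpoints.

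\subsection{Extensions to Cohort Designs}

A closed cohort of $N$ subjects per cluster adds a subject-level random effect with covariance $\Sigma_\gamma$. Model~\eqref{e:general} then holds with $m=4$ and $K_\gamma=K_b/N$, and~\eqref{e:omega} holds with $B=A+T(\Sigma_b+\Sigma_\gamma/N)$. With $C_l=1-A_{ll}/B_{ll}$, and with $\lambda_2,\tau_2,\lambda_3,\tau_3$ read as the entries of $NA$ and $NB$, all theorems other than Theorem~\ref{t:unequal} hold with the same proofs. Theorems~\ref{t:range} and~\ref{t:power}(a) use only~\eqref{e:general}. They also cover open cohorts, on taking $Y_l$ to be the individual-level data, and correlations that decay at a rate shared by the endpoints, on replacing $K_b$.

\section{Application to Data Example}\label{s:app}

Davis-Plourde et al.~\cite{dtl} used the IP-SDM trial of shared decision-making in home care to plan a study with two quality of life endpoints, social isolation and emotional reactions. They chose a standard design with $I=16$, $T=5$ and $N=12$, for which $a=6$ and $b=4$. Their planning values were
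\[
\Sigma_b=\begin{pmatrix}0.01&0\\0&4.74\end{pmatrix},\quad
\Sigma_s=\begin{pmatrix}3.71&0\\0&15.69\end{pmatrix},\quad
\Sigma_\epsilon=\begin{pmatrix}607.41&377.27\\377.27&675.30\end{pmatrix},
\]
so that $\max_rR_r^2=0.347$. Table~\ref{tab:app} compares the resulting gains with~\eqref{e:product}.

\begin{table}[ht]
\centering
\caption{Variances, borrowing of strength and sharp upper bounds in the IP-SDM example.}\label{tab:app}
\begin{tabular}{lcccccc}
\toprule
& & & & & \multicolumn{2}{c}{Bound~\eqref{e:product}}\\
Endpoint & $\var^{\HG}(\hat\delta_l)$ & $\var(\hat\delta_l)$ & $C_l$ & $\BoS_l$ & $q=0.347$ & $q=1$\\
\midrule
Social isolation & 5.435 & 5.435 & 0.0009 & $<0.01\%$ & $0.013\%$ & $0.037\%$\\
Emotional reactions & 7.988 & 7.946 & 0.248 & $0.52\%$ & $3.4\%$ & $9.9\%$\\
\bottomrule
\end{tabular}
\end{table}

The last column uses no between-endpoint ICCs. Given the endpoint-specific planning values, no choice of further endpoints or correlations could reduce the variance by as much as $10\%$ for emotional reactions, or $0.04\%$ for social isolation.

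\section{Discussion}\label{s:disc}

We have replaced the one-sided efficiency comparison of Davis-Plourde et al.~\cite{dtl} with the exact range of the gain, without assuming common ICCs, equal sizes or a complete design. For planning, bound~\eqref{e:product} with $q=1$ can be computed from the inputs to a single-outcome sample size calculation. If it is small, eliciting between-endpoint ICCs cannot materially change the precision of that endpoint, although these ICCs still affect the power of the IU-test.

Our results have several limitations. First, they treat the variance components as known. Under normality, the lower bound in~\eqref{e:range} also holds for every unbiased estimator that uses estimated components. Estimation inflates the variance~\cite{kackar}, however, and we do not claim that a fitted MLMM always outperforms fitted LMMs in small trials. Second, the power comparisons use the same reference distribution for both analyses, so assigning fewer degrees of freedom to the MLMM could outweigh a small gain. Third, in unbalanced designs with $L\le m$, the exact infimum is given by the variational formula~\eqref{e:inf} and may exceed the closed form in~\eqref{e:range}. Finally, Theorems~\ref{t:power}(b) and~\ref{t:size} are sharp as $L$ grows. We have not determined the best power threshold or sample size ratio for a fixed $L$.

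\appendix

\section{Proof of Theorem~\ref{t:range}}\label{a:range}

Take $l=1$, and let $e=(1,0,\dots,0)^\top\in\mathbb R^L$. The estimator $\sum_kh_k^\top Y_k$ is unbiased for $\delta_1$ if and only if $h_1\in\cW$ and $Z^\top h_k=0$ for $k\ge2$. With $H=(h_1,\dots,h_L)$, its variance is
\[
Q(H)=\sum_r\tr(H^\top K_rH\,\Sigma_r).
\]
By the Gauss--Markov theorem, $\var(\hat\delta_1)$ is the minimum of $Q$ over such $H$. The choice $H=(w_1,0,\dots,0)$ gives the upper bound. This choice is optimal if and only if $w_1^\top Y_1$ is uncorrelated with every $h^\top Y_{l'}$ for which $Z^\top h=0$. That is the condition in part (a).

\emph{Lower bound.} Let $\widetilde\Sigma_r=\Sigma_r-(1-q_r)\theta_ree^\top$. Its lower right block of order $L-1$ is positive definite, with Schur complement $(q_r-R_r^2)\theta_r$. Hence $R_r^2\le q_r$ is equivalent to $\widetilde\Sigma_r\succeq0$. Put $t_r=\widetilde\Sigma_re/(q_r\theta_r)$ if $q_r>0$, and $t_r=e$ otherwise. The first entry of $t_r$ is one, and the Cauchy--Schwarz inequality gives $\widetilde\Sigma_r\succeq q_r\theta_rt_rt_r^\top$. Therefore
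\[
Q(H)\ge h_1^\top K_0h_1+\sum_rq_r\theta_r(Ht_r)^\top K_r(Ht_r).
\]
The vectors $h_1$ and $Ht_r$ lie in $h_1+\operatorname{span}(h_2,\dots,h_L)$, an affine subspace of $\cW$ of dimension at most $L-1$. So $Q(H)$ is at least~\eqref{e:inf}, which is at least the left side of~\eqref{e:range}.

\emph{Sharpness.} Let $\cA\subseteq\cW$ have dimension at most $L-1$. Choose $h_1$ attaining $v_{\cA}(K_0)$, and choose $h_2,\dots,h_L$ spanning $\cA-h_1$. For each $r$, write a vector attaining $v_{\cA}(K_r)$ as $Ht_r$, where $t_r$ has first entry one. For $\eta>0$, define
\[
\Sigma_r=(1-q_r)\theta_ree^\top+q_r\theta_rt_rt_r^\top+\eta(\I-ee^\top).
\]
Its first diagonal entry is $\theta_r$. It is positive definite, because $y^\top\Sigma_ry=0$ forces $y=y_1e$ and then $\theta_ry_1^2=0$. It also has $\widetilde\Sigma_r\succeq0$, so $R_r^2\le q_r$. For these matrices,
\[
\var(\hat\delta_1)\le Q(H)=v_{\cA}(K_0)+\sum_rq_r\theta_rv_{\cA}(K_r)+O(\eta).
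\]
Letting $\eta\to0$ proves~\eqref{e:inf}. If $L\ge m+1$, we may take $\cA$ to be the affine span of $m+1$ vectors attaining $v(K_0)$ and the $v(K_r)$.

Finally, the constraints $\Sigma_r\succ0$, $(\Sigma_r)_{11}=\theta_r$ and $\widetilde\Sigma_r\succeq0$ define a convex set on which the GLS variance is continuous. Its image is an interval, and diagonal matrices attain the upper end.\qed

\section{Proof of Theorem~\ref{t:equal}}\label{a:equal}

With bars denoting averages, define the vectors
\[
(x_B)_{ij}=\bar X_{i\cdot}-\bar X_{\cdot\cdot},\qquad
(x_W)_{ij}=X_{ij}-\bar X_{i\cdot}-\bar X_{\cdot j}+\bar X_{\cdot\cdot}.
\]
They are orthogonal to each other and to the period indicators, and $x_W+x_B$ is $x$ centered within periods. Expanding the squares gives $\|x_W\|^2=a$ and $\|x_B\|^2=b$. It follows that
\[
w(u)=(1-u)x_W/a+u\,x_B/b\in\cW\quad\text{for all }u,
\]
and that a combination of $x_W$ and $x_B$ lies in $\col(Z)$ exactly when its two coefficients are equal. For $\alpha\ge0$ and $\beta>0$, define
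\[
u(\alpha,\beta)=\frac{b\alpha}{a\beta+b\alpha},\qquad f(\alpha,\beta)=\frac{\alpha\beta}{a\beta+b\alpha}.
\]
Completing the square gives
\begin{equation}\label{e:square}
g_u(\alpha,\beta):=(1-u)^2\frac\alpha a+u^2\frac\beta b=f(\alpha,\beta)+\Big(\frac\alpha a+\frac\beta b\Big)\{u-u(\alpha,\beta)\}^2 .
\end{equation}

Since $K_bx_W=0$ and $K_bx_B=Tx_B$, every nonzero nonnegative combination $K$ of the $K_r$ satisfies $Kx_W=\alpha x_W$ and $Kx_B=\beta x_B$ for such a pair $(\alpha,\beta)$. At $u=u(\alpha,\beta)$ we have $Kw(u)\in\col(Z)$, so this vector attains $v(K)=f(\alpha,\beta)$. Thus the line $\{w(u)\}$ contains minimizers for $K_0$ and all $K_r$, and~\eqref{e:inf} equals the left side of~\eqref{e:range} for every $L\ge2$. Moreover,
\[
\var^{\HG}(\hat\delta_l)=f(A_{ll},B_{ll}),\qquad
\sum_r\theta_rv(K_r)=\frac{A_{ll}}{a+b}=f(A_{ll},B_{ll})\Big(1-\frac{b\,C_l}{a+b}\Big).
\]
Theorem~\ref{t:range} with all $q_r=q$ now gives~\eqref{e:product} and its sharpness.

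Write $u_l=u(A_{ll},B_{ll})$, so that $w_l=w(u_l)$. The equality condition in Theorem~\ref{t:range} becomes $(1-u_l)A_{l'l}/a=u_lB_{l'l}/b$, that is, $A_{l'l}B_{ll}=B_{l'l}A_{ll}$. For later use, we also record that
\begin{equation}\label{e:omegaHG}
\Omega^{\HG}_{ll'}=(1-u_l)(1-u_{l'})A_{ll'}/a+u_lu_{l'}B_{ll'}/b .
\end{equation}

In the standard design, let $n=T-1$. The proportions treated are $0,1/n,\dots,1$, and the number of treated periods is uniform on $\{1,\dots,n\}$ across clusters. Hence
\[
a+b=I\sum_{j=0}^n\frac jn\Big(1-\frac jn\Big)=\frac{I(n^2-1)}{6n},\qquad b=\frac{I(n^2-1)}{12T}.
\]
So $b/(a+b)=(T-1)/(2T)$. Since $C_l<1$, the relative efficiency is less than $(a+b)/a=2T/(T+1)$.

To approach this value under common ICCs, take $A=\J+\eta\I$ and $B=A+\beta(L\I-\J)+\eta\I$. By~\eqref{e:omega},
\[
\var(\hat\delta_l)=\frac1Lf(L+\eta,L+2\eta)+\frac{L-1}{L}f(\eta,L\beta+2\eta).
\]
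As $\eta\to0$, this tends to $1/(a+b)$, while $\var^{\HG}(\hat\delta_l)\to f(1,1+\beta)$. The latter tends to $1/a$ as $\beta\to\infty$.\qed

\section{Proof of Theorem~\ref{t:unequal}}\label{a:unequal}

\emph{The bound in (a).} Rescaling $K_\epsilon$ does not change $G$, so assume that $\kappa^{-1}\I\preceq K_\epsilon\preceq\I$. By homogeneity, take $\theta_s=\theta$ and $\theta_\epsilon=1-\theta$. Put $k=(T-2)/2\ge1/2$. Let $w_s$ and $w_\epsilon$ attain $v_s=v(\I)$ and $v_\epsilon=v(K_\epsilon)$. Both vanish in periods $1$ and $T$. Indeed, treatment is constant in each of these periods, so setting those weights to zero preserves unbiasedness and reduces any positive definite diagonal quadratic form.

Let $w=(1-t)w_s+tw_\epsilon$. Replace its entries $(i,1)$ and $(i,T)$ by $-\frac12\sum_jw_{ij}$ for each $i$. The new entries sum to zero within each period, so the modified vector is in $\cW$. Its cluster sums are zero, so the term in $K_b$ vanishes. By the Cauchy--Schwarz inequality, the new entries add at most $\frac12\sum_i(\sum_jw_{ij})^2\le k\|w\|^2$ to the other two terms. Thus
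\begin{equation}\label{e:modify}
v\Big(\sum_r\theta_rK_r\Big)\le(\theta+k)\|w\|^2+(1-\theta)\,w^\top K_\epsilon w .
\end{equation}
Let $d=w_\epsilon-w_s$. Since $Z^\top d=0$, optimality gives $d^\top w_s=d^\top K_\epsilon w_\epsilon=0$. Hence
\[
\|w\|^2=v_s+t^2\|d\|^2,\qquad w^\top K_\epsilon w=v_\epsilon+(1-t)^2d^\top K_\epsilon d .
\]
The cases $t=1$ and $t=0$ give $\|d\|^2\le\kappa v_\epsilon-v_s$ and $d^\top K_\epsilon d\le v_s-v_\epsilon$. Now choose $t=k/(\theta+k)$. Then $(\theta+k)t^2\le k$ and $(1-t)^2\le\theta/(4k)\le k\kappa\theta$. So the right side of~\eqref{e:modify} is at most
\[
(\theta+k)v_s+k(\kappa v_\epsilon-v_s)+(1-\theta)v_\epsilon+k\kappa\theta(v_s-v_\epsilon)
=(1+k\kappa)\{\theta v_s+(1-\theta)v_\epsilon\}.
\]
This proves the bound.

\emph{Equality in (a).} We return to the original scale of $K_\epsilon$. Let $\tilde x=x_W+x_B$. If $K\succ0$ and $K^{-1}\tilde x$ sums to zero within every period, then a multiple of $K^{-1}\tilde x$ lies in $\cW$ and is optimal, so
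\begin{equation}\label{e:info}
1/v(K)=\tilde x^\top K^{-1}\tilde x .
\end{equation}
In the stated design all clusters have the same covariance matrix, so~\eqref{e:info} applies. Within each cluster, $\tilde x$ is a multiple of the indicator of periods $2,\dots,T-1$. Let $n_0=2N$, $n_1=\kappa N(T-2)$, $\theta_\epsilon=1$ and $\theta_s\to0$. By the Sherman--Morrison formula, \eqref{e:info} becomes a fixed multiple of
\[
n_1-\frac{\theta_bn_1^2}{1+\theta_b(n_0+n_1)}.
\]
This equals $n_1$ at $\theta_b=0$ and tends to $n_0n_1/(n_0+n_1)$ as $\theta_b\to\infty$. The modified vector above shows that $v(K_b)=0$. Therefore $G\ge1+n_1/n_0=1+k\kappa$.

\emph{Part (b).} The clusters of each size are spread over the sequences in the same proportions. Hence $\tilde x$ sums to zero within each period and size class, and~\eqref{e:info} applies. A class containing a fraction $\pi$ of the clusters contributes $\pi a$ to $\|x_W\|^2$ and $\pi b$ to $\|x_B\|^2$. This gives
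\[
\frac1{v(\sum_r\theta_rK_r)}=\frac1I\sum_i\Big\{\frac a{\theta_s+\theta_\epsilon/N_i}+\frac b{T\theta_b+\theta_s+\theta_\epsilon/N_i}\Big\}.
\]
Together with $v(K_b)=0$, it also gives $\sum_r\theta_rv(K_r)=(\theta_s+\theta_\epsilon/\bar N)/(a+b)$. The ratio defining $G$ increases with $\theta_b$. Letting $\theta_b\to\infty$ and putting $y=\theta_\epsilon/\theta_s$ yields the formula for $G$.

For the inequality we use the chord argument familiar from the Kantorovich inequality. Rescale the sizes to lie in $[1,\kappa]$. By concavity, $n/(n+y)\ge(\kappa+yn)/\{(1+y)(\kappa+y)\}$ on this interval. The ratio under the supremum is therefore at most
\[
\frac{(1+y)(\kappa+y)}{\kappa+y^2+y(\bar N+\kappa/\bar N)}
\le1+\frac{(\sqrt\kappa-1)^2y}{(\sqrt\kappa+y)^2}
\le\frac{(1+\sqrt\kappa)^2}{4\sqrt\kappa}.
\]
All steps are equalities when $N_i\in\{1,\kappa\}$ and $\bar N=y=\sqrt\kappa$.\qed

\section{Proof of Theorem~\ref{t:power}}\label{a:power}

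\emph{Part (a).} For completeness, we derive the needed case of Fogarty's comparison~\cite{fogarty} from Ehrhard's inequality~\cite{ehrhard}. For standard Gaussian measure $\gamma$, convex sets $E_0,E_1$ with measures in $(0,1)$ and $t\in[0,1]$, that inequality states that
\[
\Phi^{-1}[\gamma\{(1-t)E_0+tE_1\}]\ge(1-t)\Phi^{-1}\{\gamma(E_0)\}+t\,\Phi^{-1}\{\gamma(E_1)\}.
\]
For $y\in\mathbb R^L$, let $F(y)=\Pr(y_l+\delta_l+\xi_l\ge c\sigma_lS\text{ for all }l)$, which lies in $(0,1)$. Write $\xi=\Omega^{1/2}\zeta$ and, if $\nu<\infty$, $S=\|\zeta'\|/\sqrt\nu$, with $(\zeta,\zeta')$ standard normal. Since $c>0$, the event defining $F$ is a convex set in $(y,\zeta,\zeta')$. By Ehrhard's inequality, $h=\Phi^{-1}\circ F$ is concave. So $h(y)\le h(0)+d^\top y$ for some vector $d$.

The Gauss--Markov theorem gives $D=\Omega^{\HG}-\Omega\succeq0$. Let $\Delta\sim\mathcal N(0,D)$ be independent of $(\xi,S)$. Because $\Omega^{\HG}_{ll}\ge\sigma_l^2$,
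\[
\psi^{\HG}\le\mathbb EF(\Delta)\le\mathbb E\,\Phi\{h(0)+d^\top\Delta\}
=\Phi\Big\{\frac{h(0)}{(1+d^\top Dd)^{1/2}}\Big\}\le\max(\psi,1/2).
\]
If $D\ne0$, some $D_{ll}$ is positive and the first inequality is strict.

\emph{Part (b).} One inclusion is part (a). For the other, let $M_L$ be the maximum of $L$ independent standard normal variables. There are constants $\mu_L=\sqrt{2\log L}+o(1)$ such that $M_L=\mu_L+O_p(1/\mu_L)$~\cite[Theorem 1.5.3]{llr}. Fix $\beta>2$, $t>0$ and $y\in\mathbb R$, and take
\[
\rho=(t/\mu_L)^{2/3},\qquad A=\I+\rho\J,\qquad B=2\I+\beta\rho\J .
\]
Setting $\Sigma_s=\Sigma_\epsilon/N=A/2$ and $\Sigma_b=(B-A)/T$ gives common positive ICCs. As $L\to\infty$, we have $\rho\to0$, $L\rho\to\infty$ and $1/\mu_L=o(\sqrt\rho)$.

By~\eqref{e:omega}, $\Omega=\omega_0\I+\rho\omega_1\J$, where
\[
\omega_0=f(1,2),\qquad \omega_1=\frac{f(1+L\rho,2+\beta L\rho)-f(1,2)}{L\rho}\to f(1,\beta).
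\]
By~\eqref{e:omegaHG}, $\Omega^{\HG}=\omega_0'\I+\rho\omega_1'\J$, where $\omega_0'=g_u(1,2)$, $\omega_1'=g_u(1,\beta)$ and $u=u(1+\rho,2+\beta\rho)$. Since $\beta\ne2$, the derivative of $u$ in $\rho$ at zero is nonzero. Hence~\eqref{e:square} gives, for a constant $k>0$ that depends only on $a,b,\beta$,
\[
\sqrt{\omega_0'}=\sqrt{\omega_0}+k\rho^2+o(\rho^2),\qquad
\frac{\omega_1'}{\omega_1}\to\chi^2:=\frac{g_{u(1,2)}(1,\beta)}{f(1,\beta)} .
\]
The positive root $\chi$ is continuous in $\beta$ and equals one at $\beta=2$. It tends to infinity with $\beta$, because $f(1,\beta)\le1/a$. So every $\chi>1$ is available.

Take all effects equal to $\delta=\sqrt{\omega_0}(\mu_L+c)+y\sqrt{\rho\omega_1}$, which is positive for large $L$. With $\zeta_0$ standard normal and independent of $M_L$,
\[
\psi=\Pr\big(\sqrt{\omega_0}M_L+\sqrt{\rho\omega_1}\,\zeta_0\le\delta-c\sqrt{\omega_0+\rho\omega_1}\big),
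\]
and $\psi^{\HG}$ is given by the same expression with $\omega_0',\omega_1'$ and the same $\delta$. Divide both inequalities by $\sqrt{\rho\omega_1}$ and use $\mu_L\rho^2=t\sqrt\rho$. This yields
\[
\psi\to\Phi(y),\qquad\psi^{\HG}\to\Phi\Big(\frac{y-kt/\sqrt{f(1,\beta)}}{\chi}\Big).
\]
Since $t>0$ is arbitrary, $(\Phi(y'),\Phi(y))$ is a limit of attainable pairs whenever $\chi y'<y$ for some $\chi>1$. This holds if $y'<0$, by taking $\chi$ large, and if $y'<y$, by taking $\chi$ near one. These pairs are dense in the stated region.\qed

\section{Proof of Theorem~\ref{t:size}}\label{a:size}

The inequality $I_{\req}\le I_{\req}^{\HG}$ is trivial if $\Omega^{\HG}=\Omega$. Otherwise it follows from the strict form of Theorem~\ref{t:power}(a). Fix a reference number of clusters $I$. By~\eqref{e:power} and the symmetry of $\xi$, the quantity $(I_{\req}/I)^{1/2}$ is the $p$-quantile of
\begin{equation}\label{e:quantile}
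\max_l\,(c\sigma_l+\xi_l)/\delta_l ,
\end{equation}
and likewise for the separate analyses.

\emph{Upper bound.} Rescaling $\boldsymbol\delta$ does not change the ratio of sample sizes, so assume that $I_{\req}=I$. Then $\delta_l\ge(c+z)\sigma_l$ for all $l$, and the median of $\max_l\xi_l/\delta_l$ is at most one. This maximum is a $(c+z)^{-1}$-Lipschitz function of a standard normal vector. Gaussian concentration about the median~\cite{borell} and symmetry give
\[
\Pr\Big(\max_l|\xi_l|/\delta_l>1+\frac y{c+z}\Big)\le2\{1-\Phi(y)\},\qquad y\ge0 .
\]
By Anderson's inequality~\cite{anderson}, decreasing the covariance of a centered normal vector cannot lower the probability of a symmetric convex set. Since $B\succeq A$, equation~\eqref{e:omega} gives $A/(a+b)\preceq\Omega$. So the same tail bound holds for a vector with law $\mathcal N\{0,A/(a+b)\}$.

By~\eqref{e:omegaHG}, the errors of the separate estimators can be written as $(1-u_l)\xi'_l+u_l\xi''_l+u_l\zeta_l$. Here $0<u_l<1$, and $\xi',\xi'',\zeta$ are independent centered normal vectors with covariances $A/a$, $A/b$ and $(B-A)/b$. By the tail bound, the first two terms contribute $O_p(1)$ to~\eqref{e:quantile}, uniformly in $L$ and in all parameters. The critical value contributes at most $\{(a+b)/a\}^{1/2}$, by~\eqref{e:product}. For the last term, the arithmetic--geometric mean inequality gives
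\[
\var(u_l\zeta_l)=\frac{bA_{ll}^2(B_{ll}-A_{ll})}{\{a(B_{ll}-A_{ll})+(a+b)A_{ll}\}^2}
\le\frac{bA_{ll}}{4a(a+b)}\le\frac{b\,\sigma_l^2}{4a}\le s^2\delta_l^2,
\]
where $s^2=b/\{4a(c+z)^2\}$. By the union bound, for $y\ge0$,
\[
\Pr\Big\{\max_lu_l\zeta_l/\delta_l>s\big(\sqrt{2\log L}+y\big)\Big\}\le e^{-y^2/2}.
\]
Hence $(I^{\HG}_{\req}/I_{\req})^{1/2}\le s\sqrt{2\log L}+O(1)$, as required.

\emph{Lower bound.} Take all $\delta_l=1$, $A=\J+\eta\I$ and $B=A+\{(a+b)/a\}\I$, and let $\eta\to0$ with $L$ fixed. Then $u_l\to u=b/\{2(a+b)\}$, and~\eqref{e:omega} and~\eqref{e:omegaHG} give
\[
\Omega\to f\Big(1,1+\frac{a+b}{aL}\Big)\J=\frac{1+O(1/L)}{a+b}\,\J,\qquad
\Omega^{\HG}\to g_u(1,1)\J+\frac{b}{4a(a+b)}\,\I .
\]
The $p$-quantiles of~\eqref{e:quantile} converge accordingly. Using $M_L=\sqrt{2\log L}+O_p(1)$, their limits are
\[
\frac{(c+z)\{1+O(1/L)\}}{\sqrt{a+b}}\qquad\text{and}\qquad\Big\{\frac{b\log L}{2a(a+b)}\Big\}^{1/2}+O(1).
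\]
Their ratio matches the upper bound.\qed

\section{Proof of Theorem~\ref{t:common}}\label{a:common}

Let $A_+,B_+$ be the eigenvalues of $A,B$ on the vector of ones, and let $A_-,B_-$ be those on its orthogonal complement. Condition~\eqref{e:criterion} reads $A_+B_+\ge(L-1)^2A_-B_-$. Put $D_\pm=A_\pm/a+B_\pm/b$ and $u_\pm=u(A_\pm,B_\pm)=A_\pm/(aD_\pm)$. The assumption $\tau_2\lambda_3\ne\tau_3\lambda_2$ is equivalent to $u_+\ne u_-$.

We have $LA_{ll}=A_++(L-1)A_-$, and similarly for $B$. The common weight $u=u(A_{ll},B_{ll})$ therefore satisfies
\[
D_+(u-u_+)=-(L-1)D_-(u-u_-)\ne0 .
\]
Both $\Omega$ and $\Omega^{\HG}$ are exchangeable. Their eigenvalues are $f_\pm=A_\pm B_\pm/(abD_\pm)$ and $g_\pm=g_u(A_\pm,B_\pm)$, respectively. By~\eqref{e:square},
\[
\frac{g_\pm}{f_\pm}=1+\frac{ab\,\{D_\pm(u-u_\pm)\}^2}{A_\pm B_\pm}.
\]
Hence~\eqref{e:criterion} is equivalent to $f_+/f_-\ge g_+/g_-$. The correlation of an exchangeable matrix increases strictly with this ratio of eigenvalues. So~\eqref{e:criterion} says exactly that the joint estimators are at least as correlated as the separate ones.

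Given $S$, power is the probability that standardized normal variables lie below the limits $\delta_l/\sigma_l-cS$. For a nonsingular correlation matrix, such a probability increases strictly in each correlation~\cite{plackett,slepian}. If~\eqref{e:criterion} holds, the joint analysis has limits and correlations at least as large, so $\psi\ge\psi^{\HG}$. If it fails, then at $\boldsymbol\delta=0$ the limits agree and $\psi<\psi^{\HG}$. By continuity, this strict inequality persists for small positive effects.\qed

\end{document}
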